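\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\HH{\mathcal H}
\newcommand\I{\mathbf 1}
\newcommand\Int{\mathcal I}
\renewcommand{\P}{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\TV}{TV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Bichteler--Dellacherie theorem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the good integrators with two time parameters, for every filtration satisfying the commutation condition (F4). They are exactly the processes which are locally the sum of a martingale in the first parameter, a martingale in the second parameter, both of bounded semivariation, and a process of finite variation. No integrability is assumed, and the decomposition holds under the original probability. As corollaries, we characterize these processes by Riemann sums and describe them explicitly in the filtration of two Brownian motions.

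\bigskip

\noindent\emph{Keywords:} Bichteler--Dellacherie theorem, two-parameter semimartingales, good integrators, quadratic hedging.\\
\emph{Mathematics Subject Classification (2020):} 60H05, 60G48, 60G60.
\end{abstract}

\maketitle

\section{Introduction}

The Bichteler--Dellacherie theorem marks the boundary of stochastic calculus in one time parameter. If the elementary integrals of a process are bounded in probability, then the process is built from a martingale and a process of finite variation. In this paper we prove the corresponding theorem for the two-parameter calculus of Cairoli and Walsh \cite{CW75}.

In the plane, a process can be an integrator because it is a martingale in the first parameter, because it is a martingale in the second, or because it has finite variation. In the first two cases one also needs a bound on the behaviour in the remaining parameter. We show that there is no further possibility. Outside an event of arbitrarily small probability, every good integrator has the form
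\begin{equation}\label{dec}
X=M+N+A,
\end{equation}
with one square integrable term of each of the three kinds.

The classical proofs either change the probability or stop the process, and both devices fail in the plane. A change of probability destroys the commutation condition on which the theory rests. Stopping fails because a two-parameter good integrator satisfies no maximal inequality. Our substitute is to \emph{continue} the process beyond the region where it is under control, in such a way that the new increments hedge the integrals accumulated so far.

It follows that \eqref{dec} also describes the processes whose dyadic Riemann sums converge for all bounded continuous adapted integrands. In one parameter this is due to Beiglb\"ock and Siorpaes \cite{BS14}.

\section{Definitions, assumptions and main statements}

Let $(\Omega,\F,\P)$ be a complete probability space with two filtrations $(\F^1_s)_{s\in[0,1]}$ and $(\F^2_t)_{t\in[0,1]}$ satisfying the usual conditions. Write $\E^1_s$, $\E^2_t$ for their conditional expectations and put $\F_{s,t}:=\F^1_s\cap\F^2_t$. Our only further assumption is the standard one of \cite{CW75,Me81}:
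\begin{equation}\tag{F4}\label{F4}
\E^1_s\E^2_t=\E^2_t\E^1_s=\E[\,\cdot\,|\F_{s,t}].
\end{equation}

By a \emph{process} we mean a real-valued adapted family $X=(X_{s,t})_{s,t\in[0,1]}$ which vanishes when $st=0$ and is right continuous in probability. Its increment over $R=(s,s']\times(t,t']$ is $X(R):=X_{s',t'}-X_{s,t'}-X_{s',t}+X_{s,t}$. A \emph{grid} consists of two deterministic finite partitions $(s_k)$, $(t_l)$ of $[0,1]$, and its cells are $R_{kl}:=(s_{k-1},s_k]\times(t_{l-1},t_l]$. A \emph{simple integrand} and its integral are given by
\begin{equation}\label{simple}
\textstyle H=\sum_{k,l}H_{kl}\I_{R_{kl}},\qquad \Int_X(H):=\sum_{k,l}H_{kl}X(R_{kl}),
\end{equation}
where each $H_{kl}$ is bounded and $\F_{s_{k-1},t_{l-1}}$-measurable. We give the algebra $\mathcal S$ of simple integrands the norm $\|H\|_\infty:=\max_{k,l}\|H_{kl}\|_{L^\infty}$. The process $X$ is a \emph{good integrator} if $\{\Int_X(H):\|H\|_\infty\le1\}$ is bounded in probability, that is, if $\Int_X:\mathcal S\to L^0(\P)$ is continuous. It is an \emph{$L^p$-integrator} if this set is bounded in $L^p(\P)$.

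An integrable process $M$ is a \emph{$1$-martingale} if $\E^1_sM_{s',t}=M_{s,t}$ for $s\le s'$. It has \emph{bounded semivariation} if
\begin{equation}\label{SV}
\textstyle \SV_1(M)^2:=\sup\,\sum_k\E\big|\sum_lH_{kl}M(R_{kl})\big|^2<\infty,
\end{equation}
where the supremum runs over all grids and all $H$ as in \eqref{simple} with $\|H\|_\infty\le1$. Thus we take the semivariation in $t$ on each vertical strip, and add the squares over the strips. Exchanging the parameters gives $2$-martingales and $\SV_2$. A square integrable martingale in both parameters satisfies \eqref{SV}, so it needs no separate term in \eqref{dec}. A process $A$ has \emph{finite variation} if its paths are the distribution functions of finite signed measures on $(0,1]^2$, and $\TV(A)$ denotes their total variation.

Two processes \emph{agree on} an event $G$ if, at each point of the square, they are a.s.\ equal on $G$. A process has a property \emph{locally} if, for each $\eps>0$, it agrees on an event of probability at least $1-\eps$ with a process that has the property. We call $X$ a \emph{semimartingale} if it is locally of the form \eqref{dec}, where $M$ is a $1$-martingale and $N$ is a $2$-martingale, both of bounded semivariation, and $A$ has finite variation. In one parameter, the usual semimartingales are precisely the processes which are locally, in this sense, the sum of a square integrable martingale and a process of finite variation.

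\begin{theorem}\label{main}
For a process $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a good integrator.
\item $X$ is locally an $L^2$-integrator.
\item $X$ is a semimartingale.
\end{enumerate}
\end{theorem}

We derive this from a quantitative statement. Here and below, $C$ denotes an absolute constant whose value may change from line to line.

\begin{theorem}\label{quant}
Let $X$ be a process and $G$ an event such that
\begin{equation}\label{hyp}
\E\big[\I_G|\Int_X(H)|^2\big]\le\|H\|_\infty^2\qquad\text{for all }H\in\mathcal S.
\end{equation}
Then $X$ agrees with $M+N+A$ on an event $G'$ with $\P(\Omega\setminus G')\le C\,\P(\Omega\setminus G)$. Here $M$ is a $1$-martingale, $N$ is a $2$-martingale, $A$ has finite variation, and
$$\SV_1(M)+\SV_2(N)+\|\TV(A)\|_{L^2}\le C.$$
\end{theorem}

Neither the exponent $2$ nor the form of the mixed terms can be improved. In Section \ref{ram} we show that (2) fails for $L^p$ when $p>2$. We also show that semivariation cannot be replaced by pathwise variation, even in the filtration of the Brownian sheet.

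\medskip
For the one-parameter theorem we refer to \cite{Bi81,DM82}. Mixed integrals in the plane were introduced by Wong and Zakai \cite{WZ76}, and planar quasimartingales were decomposed by Brennan \cite{Br79}. The closest predecessor of this paper is the work of Bakry \cite{Ba82}, who studied two-parameter semimartingales as integrators, with the one-parameter theorem as his model. The decomposition results known to us all start from moment hypotheses. Indeed, if $G=\Omega$ then Theorem \ref{quant} follows by taking discrete Doob decompositions in each direction, and we claim no novelty for that case. Our contribution is the passage from boundedness in probability to square integrability under the \emph{same} probability. To our knowledge this was not available in two parameters.

Our starting point is the proof of Beiglb\"ock and Siorpaes \cite{BS14}, which never leaves the original probability. They integrate against the sign of the predictable drift, stop, and obtain a quasimartingale. The sign argument survives in the plane and produces the term $A$. It is not enough, however, to bound the mean variation: that of a $1$-martingale vanishes, and yet a bounded $1$-martingale need not be an integrator \cite{Ba81}. We have to bound the semivariation on each strip. There the integrand sees only the left edge of the strip, whereas the integrator also sees the right edge. So we face a one-parameter problem with \emph{two} filtrations, in which the natural stopping times are invisible to the integrands.

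We solve that problem in Lemma \ref{ext}, which resembles the matrix completion theorems of Arveson \cite{Ar75} and Parrott \cite{Pa78}. Its proof borrows two known devices. One is the backward recursion of quadratic hedging \cite{Sc95,CK07}, used here with matrix values. The other is the computation with a squared martingale weight that underlies Merryfield's inequality \cite{Mer85,Re25}.

\medskip
Section \ref{semi} collects preliminary facts, and Section \ref{core} solves the problem with two filtrations. Theorems \ref{quant} and \ref{main} are proved in Section \ref{every}. Section \ref{ram} contains corollaries and examples.

We end this section with some notation. Applying Doob's inequality in each parameter gives Cairoli's inequality
\begin{equation}\label{cairoli}
\textstyle\big\|\sup_z|\E[\varphi|\F_z]|\big\|_{L^2}\le4\|\varphi\|_{L^2},
\end{equation}
where $z$ runs over the dyadic points of $[0,1]^2$. For an event $G$ we put
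$$G^\circ:=G\cap\{\P(G|\F_z)>1/2\text{ for all dyadic }z\}.$$
By \eqref{cairoli} and Chebyshev's inequality,
\begin{equation}\label{shrink}
\P(\Omega\setminus G^\circ)\le65\,\P(\Omega\setminus G).
\end{equation}
Inequalities between symmetric matrices refer to the positive semidefinite order, and a scalar also stands for that multiple of the identity matrix.

\section{Semivariation}\label{semi}

The events $G$ in \eqref{hyp} are supplied by the factorization theorem of Maurey \cite{Ma74}; see also \cite[Section 4.1]{Bi02}.

\begin{theorem}\label{maurey}
Let $K$ be a compact space and $T:C(K)\to L^0(\P)$ a continuous linear map. For every $\eps>0$ there are an event $G$ with $\P(G)\ge1-\eps$ and a constant $c$ such that $\|\I_GTf\|_{L^2}\le c\|f\|_\infty$ for all $f\in C(K)$.
\end{theorem}

This applies to $\Int_X$ whenever $X$ is a good integrator. Indeed, the completion of $\mathcal S$ is a closed unital subalgebra of a real $L^\infty$-space, and hence a space $C(K)$.

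Now fix a grid, and abbreviate $\F_{s_k,t_l}$ to $\F_{k,l}$. An \emph{array} is a family $x=(x_{kl})$ in which $x_{kl}$ is $\F_{k,l}$-measurable. For an event $G$ we set
$$\|x\|_G^2:=\sup_H\E\Big[\I_G\Big|\sum_{k,l}H_{kl}x_{kl}\Big|^2\Big],\qquad
\|x\|_{G,1}^2:=\sum_k\sup_H\E\Big[\I_G\Big|\sum_lH_{kl}x_{kl}\Big|^2\Big],$$
where $H_{kl}$ is $\F_{k-1,l-1}$-measurable and $|H_{kl}|\le1$. We define $\|x\|_{G,2}$ by exchanging $k$ and $l$. These quantities satisfy the triangle inequality, increase with $G$, and depend only on the values of $x$ on $G$. For a square integrable array put
$$(\E^1x)_{kl}:=\E^1_{s_{k-1}}x_{kl},\qquad(\E^2x)_{kl}:=\E^2_{t_{l-1}}x_{kl}.$$
By \eqref{F4} these are measurable for $\F_{k-1,l}$ and $\F_{k,l-1}$ respectively.

\begin{lemma}\label{orth}
For every array $x$, every event $G$ and $i=1,2$,
\begin{equation}\label{signs}
\textstyle\sum_{k,l}\E[\I_Gx_{kl}^2]\le\|x\|_{G,i}^2\le\|x\|_G^2.
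\end{equation}
If $x$ is square integrable, then
\begin{equation}\label{proj}
\textstyle\|x-\E^ix\|_\Omega\le\|x\|_{\Omega,i}\qquad\text{and}\qquad\|x-\E^2x\|_{\Omega,1}^2\le\sum_{k,l}\E x_{kl}^2.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. For the first inequality in \eqref{signs}, average over all deterministic choices $H_{kl}=\pm1$. For the second, choose $(H_{kl})_l$ nearly optimal for each $k$, multiply it by a sign depending on $k$, and average over these signs.

Given $H$, put $Z_k:=\sum_lH_{kl}x_{kl}$. Then $\sum_lH_{kl}(x-\E^1x)_{kl}=Z_k-\E^1_{s_{k-1}}Z_k$. These variables are orthogonal and have second moments at most $\E Z_k^2$, which gives the first inequality in \eqref{proj}. The second holds because, for fixed $k$, the variables $H_{kl}(x-\E^2x)_{kl}$ are martingale differences in $l$.
\end{proof}

In particular, a $1$-martingale or $2$-martingale has bounded semivariation if and only if it is an $L^2$-integrator.

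\section{The technical core}\label{core}

In this section there is a single, discrete, time parameter. We are given two filtrations $\G_k\subseteq\HH_k$, $1\le k\le n$, such that
\begin{equation}\label{imm}
\E[\varphi|\HH_k]=\E[\varphi|\G_k]\qquad\text{for all }k\text{ and all }\varphi\in L^1(\G_n).
\end{equation}
We are also given an event $G$, variables $x_k\in L^2(\HH_k)$, and a constant $c$ such that
\begin{equation}\label{hyp1}
\textstyle\E\big[\I_G|\sum_kh_kx_k|^2\big]\le c^2\qquad\text{for all real $\G$-adapted $h$ with }|h_k|\le1.
\end{equation}
Put $g_k:=\P(G|\HH_k)$. Let $\tau$ be the first $k$ with $g_k\le1/2$, and let $\tau=n+1$ if there is none. We want to remove the indicator from \eqref{hyp1} by altering $x$ only from time $\tau$ on.

The obvious attempt is to replace $x_k$ by $x_k\I_{\{k<\tau\}}$. But $\tau$ need not be a $\G$-stopping time, so \eqref{hyp1} does not apply to the stopped sums. When $\G$ is trivial, for instance, $x$ can be any orthogonal sequence, and the stopped partial sums of orthogonal series admit no uniform bound. We must therefore choose the values after $\tau$ with care.

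\begin{lemma}\label{ext}
There are $y_k\in L^2(\HH_k)$ such that $y_k=x_k$ on $\{k<\tau\}$ and
$$\textstyle\E|\sum_kh_ky_k|^2\le Cc^2\qquad\text{for all real $\G$-adapted $h$ with }|h_k|\le1.$$
\end{lemma}

A minimax argument will allow us to treat one integrand at a time, provided that it may be vector valued. We first note that \eqref{hyp1} extends to such integrands. This is the little Grothendieck inequality, and the Gaussian argument is classical; compare \cite{Ri74}.

\begin{lemma}\label{groth}
If $u$ is $\G$-adapted with values in the unit ball of a Euclidean space, then $\E[\I_G|\sum_ku_kx_k|^2]\le\frac\pi2c^2$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard Gaussian vector on an auxiliary probability space, and put $h^\gamma_k:=|u_k|\sign\la\gamma,u_k\ra$. Then $\E_\gamma[\gamma h^\gamma_k]=\sqrt{2/\pi}\,u_k$. The coordinates of $\gamma$ are orthonormal, so Bessel's inequality gives $|\sum_ku_kx_k|^2\le\frac\pi2\E_\gamma|\sum_kh_k^\gamma x_k|^2$. Now apply \eqref{hyp1} for each value of $\gamma$.
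\end{proof}

For the next two lemmas we fix a $\G$-adapted sequence $h$ with values in the unit ball of $\RR^d$, and write
$$\textstyle P_k:=\sum_{j\le k}h_jx_j.$$
We add a dummy final step by setting $\G_{n+1}:=\G_n$, $\HH_{n+1}:=\HH_n$, $g_{n+1}:=g_n$, $h_{n+1}:=0$ and $x_{n+1}:=0$. We write $\E_k$ for $\E[\,\cdot\,|\HH_k]$ and $\Delta Z_k$ for $Z_k-Z_{k-1}$.

Although we cannot bound $\max_k|P_k|$, we can bound the partial sums when they are weighted by the drift of a suitable matrix submartingale. It is essential that the constant does not depend on $d$.

\begin{lemma}\label{energy}
Let $(S_k)_{1\le k\le n+1}$ be $\G$-adapted symmetric $d\times d$ matrices with $0\le S_k\le1/2$, and assume that
$$a_k:=\E_{k-1}\Delta S_k\ \ge\ \E_{k-1}[(\Delta S_k)^2],\qquad 2\le k\le n+1.$$
Then $\E\sum_{k=2}^{n+1}g_{k-1}^2\la P_{k-1},a_kP_{k-1}\ra\le Cc^2$.
\end{lemma}

\begin{proof}
We construct a bounded matrix integrand whose increments record $a_k$, and then sum by parts. Put
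$$\sigma_k:=a_k+\tfrac12\big((\Delta S_k)^2-\E_{k-1}[(\Delta S_k)^2]\big),\qquad m_k:=\Delta S_k-\sigma_k.$$
By \eqref{imm} these symmetric matrices are $\G_k$-measurable. They satisfy
\begin{equation}\label{sigma}
\E_{k-1}\sigma_k=a_k,\qquad\E_{k-1}m_k=0,\qquad\tfrac12\big(a_k+(\Delta S_k)^2\big)\le\sigma_k\le1,
\end{equation}
and therefore $m_k^2\le2(\Delta S_k)^2+2\sigma_k^2\le6\sigma_k$. Let
$$B_k:=36+S_k,\qquad V_k:=1+\tfrac12B_{k-1}^{-1}m_k.$$
Since
\begin{equation}\label{small}
\tfrac14m_kB_{k-1}^{-1}m_k\le\tfrac1{144}m_k^2\le\tfrac1{24}\sigma_k,
\end{equation}
we have
\begin{equation}\label{VBV}
V_k^{\top}B_{k-1}V_k=B_{k-1}+m_k+\tfrac14m_kB_{k-1}^{-1}m_k\le B_k-\tfrac12\sigma_k.
\end{equation}

Let $J_k$ embed $\RR^d$ as the $k$-th block of $(\RR^d)^{n+1}$. Define $\G$-adapted linear maps $U_k:\RR^d\to(\RR^d)^{n+1}$ by
$$U_1:=0,\qquad U_k:=U_{k-1}V_k+J_k(\sigma_k/2)^{1/2}.$$
The range of $U_{k-1}$ lies in the first $k-1$ blocks, so
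$$U_k^\top U_k=V_k^\top U_{k-1}^\top U_{k-1}V_k+\tfrac12\sigma_k.$$
By \eqref{VBV} and induction, $U_k^\top U_k\le B_k\le37$. Now set
$$\textstyle Y_k:=U_kP_k-\sum_{j\le k}U_jh_jx_j.$$
Lemma \ref{groth} applies both to $(h_j)$ and to $(U_jh_j/\sqrt{37})$. Since $g_{n+1}^2\le g_{n+1}$, we obtain
\begin{equation}\label{Yend}
\E\big[g_{n+1}^2|Y_{n+1}|^2\big]\le\E\big[\I_G|Y_{n+1}|^2\big]\le Cc^2.
\end{equation}

We have $Y_1=0$ and $\Delta Y_k=(U_k-U_{k-1})P_{k-1}=\xi_k+\eta_k$, where
$$\xi_k:=\tfrac12U_{k-1}B_{k-1}^{-1}m_kP_{k-1},\qquad\eta_k:=J_k(\sigma_k/2)^{1/2}P_{k-1}.$$
The vector $\eta_k$ is orthogonal to $Y_{k-1}$ and to $\xi_k$. Write $\alpha_k:=\la P_{k-1},a_kP_{k-1}\ra$, which is $\HH_{k-1}$-measurable. From \eqref{sigma}, \eqref{small} and $U_{k-1}^\top U_{k-1}\le B_{k-1}$ we get
\begin{equation}\label{xieta}
\E_{k-1}\xi_k=0,\quad|\xi_k|^2\le\tfrac1{12}|\eta_k|^2,\quad|\eta_k|^2\ge\tfrac14\alpha_k,\quad\E_{k-1}|\eta_k|^2=\tfrac12\alpha_k.
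\end{equation}
As $g$ is a martingale and $\E_{k-1}\xi_k=0$,
\begin{align*}
&\E_{k-1}\big[g_k^2|Y_k|^2\big]-g_{k-1}^2|Y_{k-1}|^2\\
&\quad=\E_{k-1}\Big[(\Delta g_k)^2|Y_{k-1}|^2+2\Delta g_k\,(g_k+g_{k-1})\la Y_{k-1},\xi_k\ra+g_k^2\big(|\xi_k|^2+|\eta_k|^2\big)\Big]\\
&\quad\ge\E_{k-1}\Big[g_k^2|\eta_k|^2-(g_k+g_{k-1})^2|\xi_k|^2\Big]\\
&\quad\ge\tfrac56\,\E_{k-1}\big[g_k^2|\eta_k|^2\big]-\tfrac16\,g_{k-1}^2\,\E_{k-1}|\eta_k|^2
\ \ge\ \tfrac18\,g_{k-1}^2\alpha_k.
\end{align*}
Here we first completed a square, and then used \eqref{xieta} and $\E_{k-1}g_k^2\ge g_{k-1}^2$. Taking expectations and summing over $k$, we conclude by \eqref{Yend}.
\end{proof}

The next lemma is Lemma \ref{ext} for the single integrand $h$.

\begin{lemma}\label{hedge}
There are real $\HH_k$-measurable $y_k$ such that $y_k=x_k$ on $\{k<\tau\}$ and $\E|\sum_{k\le n}h_ky_k|^2\le Cc^2$.
\end{lemma}

\begin{proof}
Define $\G$-adapted symmetric matrices backwards in time, by $\Lambda_{n+1}:=1$ and
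$$\Gamma_k:=\E_k\Lambda_{k+1},\qquad\Lambda_k:=\Gamma_k-\frac{(\Gamma_kh_k)(\Gamma_kh_k)^\top}{\la h_k,\Gamma_kh_k\ra},$$
with the convention $0/0=0$. Then, for all $v\in\RR^d$,
\begin{equation}\label{min}
\la v,\Lambda_kv\ra=\min_{r\in\RR}\,\la v+rh_k,\Gamma_k(v+rh_k)\ra,
\end{equation}
and the minimum is attained at $r_k(v):=-\la\Gamma_kh_k,v\ra/\la h_k,\Gamma_kh_k\ra$. In particular,
$$0\le\Lambda_k\le\Gamma_k\le1\qquad\text{and}\qquad\Lambda_kh_k=0.$$

Put $Z_0:=0$ and $Z_k:=Z_{k-1}+h_ky_k$, where $y_k:=x_k$ on $\{k<\tau\}$ and $y_k:=r_k(Z_{k-1})$ on $\{k\ge\tau\}$. On the latter event, \eqref{min} gives
$$\E_k\la Z_k,\Lambda_{k+1}Z_k\ra=\la Z_k,\Gamma_kZ_k\ra=\la Z_{k-1},\Lambda_kZ_{k-1}\ra.$$
These variables are nonnegative, so no integrability is needed here. Iterating the identity on each of the events $\{\tau=j\}$, we find
\begin{equation}\label{error}
\E|Z_n|^2=\E\la P_{\tau-1},\Lambda_\tau P_{\tau-1}\ra.
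\end{equation}

To estimate the right side we pass to a resolvent of $\Lambda$. Let
$$T_k:=(2-\Lambda_k)^{-1},\qquad S_k:=T_k-\tfrac12.$$
Then $\frac14\Lambda_k\le S_k\le\frac12$ and $S_kh_k=0$. The resolvent identity $\Delta S_k=T_{k-1}(\Delta\Lambda_k)T_k$ implies
$$\Delta S_k=T_{k-1}(\Delta\Lambda_k)T_{k-1}+(\Delta S_k)T_k^{-1}(\Delta S_k).$$
Now $\E_{k-1}\Delta\Lambda_k=\Gamma_{k-1}-\Lambda_{k-1}\ge0$ and $T_k^{-1}\ge1$. Hence $S$ satisfies the hypotheses of Lemma \ref{energy}.

Because $S_kh_k=0$, the sequence $\la P_k,S_kP_k\ra=\la P_{k-1},S_kP_{k-1}\ra$ vanishes at $k=1$ and has increments $\la P_{k-1},(\Delta S_k)P_{k-1}\ra$. Therefore
$$\E\la P_{\tau-1},\Lambda_\tau P_{\tau-1}\ra\le4\,\E\la P_\tau,S_\tau P_\tau\ra=4\,\E\sum_{k=2}^{n+1}\I_{\{k\le\tau\}}\la P_{k-1},a_kP_{k-1}\ra.$$
For $k\ge2$ we have $\I_{\{k\le\tau\}}\le4g_{k-1}^2$. The claim now follows from \eqref{error} and Lemma \ref{energy}.
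\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
Let $C_0$ be the constant of Lemma \ref{hedge}. For a real $\G$-adapted $h$ bounded by $1$, put $q_h(y):=\E|\sum_kh_ky_k|^2$, and let $\mathcal Q$ be the convex hull of these functionals. Averaging over deterministic signs shows that $q_0(y):=\E\sum_ky_k^2$ belongs to $\mathcal Q$. Let $\mathcal Y$ be the set of $\HH$-adapted sequences $y$ such that $y_k=x_k$ on $\{k<\tau\}$ and $q_0(y)\le2C_0c^2$. It is a convex, weakly compact subset of $(L^2)^n$.

A convex combination $\sum_{i\le d}\lambda_iq_{h^i}(y)$ equals $\E|\sum_kh_ky_k|^2$, where $h_k:=(\sqrt{\lambda_i}\,h^i_k)_{i\le d}$ lies in the unit ball of $\RR^d$. Given $q\in\mathcal Q$, we may therefore apply Lemma \ref{hedge} to $(q+q_0)/2$. This yields some $y\in\mathcal Y$ with $q(y)\le2C_0c^2$.

The map $(y,q)\mapsto q(y)$ is affine in $q$, and is convex and weakly lower semicontinuous in $y$. By the minimax theorem \cite{Fa53},
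\[\min_{y\in\mathcal Y}\sup_{q\in\mathcal Q}q(y)=\sup_{q\in\mathcal Q}\min_{y\in\mathcal Y}q(y)\le2C_0c^2.\qedhere\]
\end{proof}

\section{Every good integrator in the plane is a semimartingale}\label{every}

We return to two parameters and to the notation of Section \ref{semi}. In the next two lemmas the grid consists of dyadic points.

\begin{lemma}\label{strip}
Let $G$ be an event and let $b_{kl}\in L^2(\F_{k,l-1})$. Then there are $b'_{kl}\in L^2(\F_{k,l-1})$ such that $b'=b$ on $G^\circ$ and $\|b'\|_{\Omega,1}\le C\|b\|_{G,1}$. The same holds with the two parameters exchanged.
\end{lemma}

\begin{proof}
For fixed $k$, the filtrations $\G_l:=\F_{k-1,l-1}$ and $\HH_l:=\F_{k,l-1}$ satisfy \eqref{imm}, by \eqref{F4}. Apply Lemma \ref{ext} to $(b_{kl})_l$, with the best constant $c_k$ in \eqref{hyp1}. On $G^\circ$ we have $\P(G|\HH_l)>1/2$ for all $l$, so nothing is altered there. Finally, $\sum_kc_k^2=\|b\|_{G,1}^2$.
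\end{proof}

We now split off the three terms one after the other, shrinking the event each time. Starting from $G_0:=G$, put $G_{i+1}:=G_i^\circ$. These events do not depend on the grid.

\begin{lemma}\label{discrete}
If $\|x\|_G\le1$, then there are square integrable arrays $\mu,\nu,\beta$ such that $x=\mu+\nu+\beta$ on $G_4$, $\E^1\mu=0$, $\E^2\nu=0$, and
$$\textstyle\|\mu\|_\Omega+\|\nu\|_\Omega+\big\|\sum_{k,l}|\beta_{kl}|\big\|_{L^2}\le C.$$
\end{lemma}

\begin{proof}
Put $u_{kl}:=x_{kl}\I_{\{\P(G|\F_{k,l})>1/2\}}$. Then $u=x$ on $G_1$, and by \eqref{signs}
$$\textstyle\sum_{k,l}\E u_{kl}^2\le2\sum_{k,l}\E[\I_Gx_{kl}^2]\le2.$$
Let $b:=\E^2u$. Lemma \ref{orth} gives $\|u-b\|_{\Omega,1}\le\sqrt2$, and hence $\|b\|_{G_1,1}\le1+\sqrt2$. Lemma \ref{strip} provides $b'$ with $b'=b$ on $G_2$ and $\|b'\|_{\Omega,1}\le C$. The array $r:=u-b+b'$ thus equals $x$ on $G_2$ and satisfies $\|r\|_{\Omega,1}\le C$. We define $\mu:=r-\E^1r$. By \eqref{proj}, $\|\mu\|_\Omega\le C$.

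The array $v:=\E^1r$ has entries in $L^2(\F_{k-1,l})$ and equals $x-\mu$ on $G_2$. Hence $\|v\|_{G_2,2}\le\|v\|_{G_2}\le C$. Lemma \ref{strip}, with the parameters exchanged, provides $v'_{kl}\in L^2(\F_{k-1,l})$ such that $v'=v$ on $G_3$ and $\|v'\|_{\Omega,2}\le C$. We define $\nu:=v'-\E^2v'$. Again by \eqref{proj}, $\|\nu\|_\Omega\le C$.

The array $w:=\E^2v'$ equals $x-\mu-\nu$ on $G_3$, so $\|w\|_{G_3}\le C$. By \eqref{F4}, $w_{kl}$ is $\F_{k-1,l-1}$-measurable. We may therefore take $H_{kl}=\sign w_{kl}$, which gives $\|\I_{G_3}\sum_{k,l}|w_{kl}|\|_{L^2}\le C$. Put
$$\beta_{kl}:=w_{kl}\I_{\{\P(G_3|\F_{k-1,l-1})>1/2\}},$$
so that $\beta=w$ on $G_4$. For $0\le\varphi\in L^2$, inequality \eqref{cairoli} yields
$$\E\Big[\varphi\sum_{k,l}|\beta_{kl}|\Big]\le2\,\E\Big[\I_{G_3}\sum_{k,l}|w_{kl}|\,\E[\varphi|\F_{k-1,l-1}]\Big]\le C\|\varphi\|_{L^2}.$$
This is the remaining bound.
\end{proof}

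It remains to pass to the limit. For $s\in[0,1]$ let $s^{(j)}:=1\wedge2^{-j}(\lfloor2^js\rfloor+1)$. For $H\in\mathcal S$, let $H^{(j)}$ be the simple integrand obtained by moving each partition point $s$ to $s^{(j)}$ and keeping the coefficients.

\begin{proof}[Proof of Theorem \ref{quant}]
Take $G':=G_4$. By \eqref{shrink}, $\P(\Omega\setminus G')\le65^4\,\P(\Omega\setminus G)$. Apply Lemma \ref{discrete} to the increments of $X$ on the grid of mesh $2^{-n}$. For a grid point $z$, let $M^n_z$, $N^n_z$ and $A^{n,\pm}_z$ be the sums of $\mu_{kl}$, $\nu_{kl}$ and $\beta^\pm_{kl}$ over the cells contained in $(0,z]$. These variables are bounded in $L^2$. Along a subsequence they converge weakly, at every dyadic $z$, to limits $M_z$, $N_z$ and $A^\pm_z$.

The following properties pass to weak limits, and so hold on the dyadic points. The four families are adapted, $M$ is a $1$-martingale, $N$ is a $2$-martingale, and $A^\pm$ have nonnegative increments. Moreover $X=M+N+A^+-A^-$ on $G'$. Finally, each of the four families $Z$ satisfies
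\begin{equation}\label{bound}
\|\Int_Z(H)\|_{L^2}\le C\|H\|_\infty
\end{equation}
for all $H$ based on dyadic grids, because such an $H$ is a simple integrand on every finer grid.

We now regularize from the right. If $p_1\ge p_2\ge\cdots$ are dyadic points, then the differences $Z_{p_i}-Z_{p_{i+1}}$ are the integrals of indicators of disjoint deterministic sets. Averaging \eqref{bound} over signs gives $\sum_i\|Z_{p_i}-Z_{p_{i+1}}\|_{L^2}^2\le C$. The same is true for every subsequence, so $(Z_{p_i})$ is a Cauchy sequence in $L^2$.

Given $z\in[0,1]^2$, consider the sequences of dyadic points which converge to $z$ and whose coordinates either exceed those of $z$ or equal $1$. From any two such sequences one can extract an alternating sequence which decreases. Hence $Z$ has one and the same $L^2$-limit $\tilde Z_z$ along all of them. A diagonal argument shows that $\tilde Z$ is right continuous in $L^2$. It is adapted because the filtrations are right continuous.

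Since $\Int_Z(H^{(j)})\to\Int_{\tilde Z}(H)$ in $L^2$, the family $\tilde Z$ satisfies \eqref{bound} for all $H\in\mathcal S$. For $s\le s'$,
$$\E^1_s\tilde M_{s',t}=\lim_j\E^1_sM_{s'^{(j)},t^{(j)}}=\lim_j\E^1_sM_{s^{(j)},t^{(j)}}=\tilde M_{s,t},$$
and the same argument applies to $\tilde N$. By monotonicity, the limits defining $\tilde A^\pm$ can be taken pathwise. Since $X$ is right continuous in probability, it agrees with $\tilde M+\tilde N+\tilde A^+-\tilde A^-$ on $G'$.

Finally we replace each $\tilde Z_z$ by the increment $\tilde Z((0,z])$, so that it vanishes on the axes. This preserves all the properties above. The processes $\tilde A^\pm$ are then distribution functions of random measures whose masses have $L^2$-norm at most $C$. The bounds on the semivariations follow from \eqref{bound} and \eqref{signs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a good integrator and let $\eps>0$. By Theorem \ref{maurey}, a positive multiple of $X$ satisfies \eqref{hyp} for some $G$ with $\P(G)\ge1-\eps$. Theorem \ref{quant} gives (3). It also gives (2), since $M$, $N$ and $A$ are $L^2$-integrators.

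Conversely, each term in \eqref{dec} is a good integrator, and so is every $L^2$-integrator. If two processes agree on an event, then so do their simple integrals. Hence a process which is locally a good integrator is a good integrator, and each of (2) and (3) implies (1).
\end{proof}

\section{Ramifications}\label{ram}

We begin with Riemann sums. For a bounded adapted field $K$ on $[0,1]^2$ with continuous paths, let $K^n$ be the simple integrand on the grid of mesh $2^{-n}$ whose value on each cell is the value of $K$ at the lower left corner.

\begin{corollary}\label{riemann}
A process $X$ is a semimartingale if and only if the Riemann sums $\Int_X(K^n)$ converge in probability for every bounded adapted continuous $K$.
\end{corollary}

\begin{proof}
Let $X$ be a semimartingale and let $\delta>0$. With probability tending to one as $n,m\to\infty$, the integrand $K^n-K^m$ coincides with its truncation at $\pm\delta$. The integral of this truncation is uniformly small in probability when $\delta$ is small. So the Riemann sums form a Cauchy sequence.

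For the converse we follow \cite[Section 6]{BS14}. By the Banach--Steinhaus theorem, the sums $\Int_X(K^n)$ are bounded in probability, uniformly in $n$ and in $|K|\le1$. Given $H\in\mathcal S$ with $\|H\|_\infty\le1$, move each partition point $s$ to $1\wedge(s^{(n)}+2^{-n})$. This gives an integrand $H'$ on the grid of mesh $2^{-n}$ such that $H'_{kl}$ is $\F_{k-2,l-2}$-measurable, and vanishes if $k=1$ or $l=1$. Assign the value $H'_{kl}$ to the lower left corner of $R_{kl}$ and the value $0$ to the remaining nodes, and interpolate bilinearly. The resulting field $K$ is continuous, adapted and bounded by $1$, and $K^n=H'$. As $n\to\infty$, right continuity gives $\Int_X(H')\to\Int_X(H)$ in probability. Hence $X$ is a good integrator, and Theorem \ref{main} applies.
\end{proof}

Semimartingales also carry a complete integration theory. The \emph{predictable} $\sigma$-field on $\Omega\times(0,1]^2$ is the one generated by $\mathcal S$.

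\begin{corollary}\label{extension}
A process $X$ is a semimartingale if and only if $\Int_X$ has a linear extension to all bounded predictable integrands which turns bounded pointwise convergence into convergence in probability.
\end{corollary}

\begin{proof}
If such an extension exists, then $\Int_X$ is continuous on $\mathcal S$ and Theorem \ref{main} applies.

For the converse, first let $X$ be an $L^2$-integrator, normalized so that $\|\Int_X(H)\|_{L^2}\le\|H\|_\infty$. Fix $\varphi\in L^2$. On the grid of mesh $2^{-n}$ put
$$\textstyle\beta_{kl}:=\E[\varphi X(R_{kl})|\F_{k-1,l-1}],\qquad V_n:=\sum_{k,l}|\beta_{kl}|.$$
For an event $E$, let $e^*$ be the supremum of $\P(E|\F_z)$ over dyadic $z$, and let $H_{kl}:=\P(E|\F_{k-1,l-1})\sign\beta_{kl}$. Splitting $H$ according to whether $|H|\le\delta$, we get
$$\E[\I_EV_n]=\E[\varphi\,\Int_X(H)]\le\delta\|\varphi\|_{L^2}+\|\varphi\I_{\{e^*>\delta\}}\|_{L^2}.$$
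By \eqref{cairoli}, the sequence $(V_n)$ is thus uniformly integrable. Take weak $L^1$-limits of the partial sums of $\beta^\pm$ and regularize them from the right, as was done for $A^\pm$ above. This gives a random signed measure $\lambda$ of integrable variation such that $\E[\varphi\,\Int_X(H)]=\E\int H\,d\lambda$ for all $H\in\mathcal S$.

So $H\mapsto\E[\varphi\,\Int_X(H)]$ is integration against a unique signed measure on the predictable $\sigma$-field. This measure depends linearly on $\varphi$, and its total variation is at most $\|\varphi\|_{L^2}$. By duality we obtain $\Int_X(H)\in L^2$ for all bounded predictable $H$. By the Orlicz--Pettis theorem this is the integral against a countably additive $L^2$-valued measure, for which the bounded convergence theorem holds \cite{DU77}.

If two $L^2$-integrators agree on an event, then so do their extended integrals, by the monotone class theorem. The general case therefore follows from Theorem \ref{main}(2) by pasting.
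\end{proof}

In the filtration of two Brownian motions the decomposition becomes explicit. The mixed integrals of Wong--Zakai type then account for all good integrators.

\begin{corollary}\label{brownian}
Let $B,B'$ be independent Brownian motions. Let $\F^1_s$ be generated by $(B_u)_{u\le s}$ and $B'$, and let $\F^2_t$ be generated by $B$ and $(B'_v)_{v\le t}$, together with the null sets. Then $X$ is a good integrator if and only if it is locally of the form
$$\int_0^s\!\!\int_0^t\psi_{u,v}\,dB'_v\,dB_u+\int_0^s\kappa_{u,t}\,dB_u+\int_0^t\kappa'_{s,v}\,dB'_v+A_{s,t},$$
where $\psi,\kappa,\kappa'$ are predictable, $A$ is a process of finite variation, the paths $\kappa_{u,\cdot}$ and $\kappa'_{\cdot,v}$ are right continuous and start at $0$, and
$$\E\Big[\iint\psi_{u,v}^2\,du\,dv+\int\TV(\kappa_{u,\cdot})^2\,du+\int\TV(\kappa'_{\cdot,v})^2\,dv+\TV(A)^2\Big]<\infty.$$
\end{corollary}

\begin{proof}
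By It\^o's isometry each of the four terms is an $L^2$-integrator. For the converse it suffices, by symmetry, to represent the process $M$ constructed in the proof of Theorem \ref{quant}.

Give $\tilde\Omega:=[0,1]\times\Omega$ the measure $du\otimes\P$ and the augmented filtration generated by $(B'_v)_{v\le t}$ and the whole predictable $\sigma$-field of $B$. It\^o's representation theorem, with $B'$ as a parameter, gives $M_{s,t}=\int_0^s\zeta_t(u)\,dB_u$. Here $(\zeta_t)$ is adapted on $\tilde\Omega$, right continuous in $L^2$, and starts at $0$. For $H\in\mathcal S$,
$$\textstyle\|\Int_M(H)\|_{L^2(\Omega)}=\big\|\int_0^1H\,d\zeta\big\|_{L^2(\tilde\Omega)}.$$
Every elementary integrand on $\tilde\Omega$ bounded by $1$ is an a.e.\ limit of elements of $\mathcal S$ bounded by $1$, with the same partition in $t$. Hence $\zeta$ is a one-parameter $L^2$-integrator. By the one-parameter theory \cite{Bi81,DM82}, it has a version which is the sum of a square integrable martingale and a predictable process $\kappa$ of square integrable variation. The martingale is an integral $\int\psi\,dB'$, which proves the claim.
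\end{proof}

Two examples show that Theorem \ref{main} cannot be strengthened in the obvious ways.

\begin{example}
Let $W$ be a Brownian sheet with its natural filtration, and put $X_{s,t}:=W_{s,t/2}$. This process is a $1$-martingale. Its increments over the cells of the $k$-th vertical strip are independent of each other and of $\F^1_{s_{k-1}}$, so $\SV_1(X)^2=1/2$. Thus $X$ is a good integrator.

On the other hand, $t\mapsto X_{1,t}$ has infinite variation on $[1/2,1]$, and it is $\F^2_{1/2}$-measurable. So it is not a good integrator for $(\F^2_t)$. Consequently $X$ is not locally of the form \eqref{dec} with $t\mapsto M_{1,t}$ of finite variation.
\end{example}

\begin{example}
Let $\Omega=[0,1]$ with Lebesgue measure. Let $\F^1_s$ be trivial for $s<1/2$ and equal to $\F$ for $s\ge1/2$, and let $\F^2_t=\F$. Given an orthonormal sequence $(e_j)$ and $\sum_jc_j^2<\infty$, put
$$\textstyle X_{s,t}:=\I_{\{s\ge1/2\}}\sum_{j\ge1:\,j/(j+1)\le t}c_je_j.$$
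The only coefficients that contribute to $\Int_X(H)$ are deterministic, so $X$ is an $L^2$-integrator. By Menshov's theorem, the partial sums of $\sum c_je_j$ can be a.s.\ unbounded. This is the failure of the maximal inequality mentioned in the introduction.

Now take $e_j(\omega)=\sqrt2\cos2\pi j\omega$ and $c_j=j^{-1/2}/\log(j+1)$. Let $\P(G)>0$, and let $\theta\in(0,1)\setminus\{1/2\}$ be a density point of $G$. Use the coefficients $(c_n/c_j)\cos2\pi j\theta$ for $j\le n$, which are bounded by $1$. For large $n$, the resulting integral exceeds $nc_n/4$ on $\{|\omega-\theta|\le1/(8n)\}$. Its norm in $L^p(G)$ is therefore at least of order $c_nn^{1-1/p}$, which is unbounded if $p>2$. So for $p>2$ the process $X$ does not agree with an $L^p$-integrator on any event of positive probability.
\end{example}

We have not treated three or more parameters. There the strips become slabs, and our method would require a version of Lemma \ref{ext} with two time parameters. We do not know whether such a version holds.

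\begin{thebibliography}{Mer85}

\bibitem[Ar75]{Ar75} W.~Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem[Ba81]{Ba81} D.~Bakry, \emph{Une remarque sur les semimartingales \`a deux indices}, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 671--672.

\bibitem[Ba82]{Ba82} D.~Bakry, \emph{Semimartingales \`a deux indices}, S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920, Springer, 1982, 355--369.

\bibitem[BS14]{BS14} M.~Beiglb\"ock and P.~Siorpaes, \emph{Riemann-integration and a new proof of the Bichteler--Dellacherie theorem}, Stochastic Process. Appl. \textbf{124} (2014), 1226--1235.

\bibitem[Bi81]{Bi81} K.~Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales}, Ann. Probab. \textbf{9} (1981), 49--89.

\bibitem[Bi02]{Bi02} K.~Bichteler, \emph{Stochastic Integration with Jumps}, Cambridge University Press, 2002.

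\bibitem[Br79]{Br79} M.~D.~Brennan, \emph{Planar semimartingales}, J. Multivariate Anal. \textbf{9} (1979), 465--486.

\bibitem[CW75]{CW75} R.~Cairoli and J.~B.~Walsh, \emph{Stochastic integrals in the plane}, Acta Math. \textbf{134} (1975), 111--183.

\bibitem[\v CK07]{CK07} A.~\v Cern\'y and J.~Kallsen, \emph{On the structure of general mean-variance hedging strategies}, Ann. Probab. \textbf{35} (2007), 1479--1531.

\bibitem[DM82]{DM82} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem[DU77]{DU77} J.~Diestel and J.~J.~Uhl, \emph{Vector Measures}, Amer. Math. Soc., 1977.

\bibitem[Fa53]{Fa53} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem[Ma74]{Ma74} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

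\bibitem[Mer85]{Mer85} K.~G.~Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. \textbf{34} (1985), 663--685.

\bibitem[Me81]{Me81} P.-A.~Meyer, \emph{Th\'eorie \'el\'ementaire des processus \`a deux indices}, Lecture Notes in Math. 863, Springer, 1981, 1--39.

\bibitem[Pa78]{Pa78} S.~Parrott, \emph{On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem}, J. Funct. Anal. \textbf{30} (1978), 311--328.

\bibitem[Re25]{Re25} G.~Rey, \emph{Merryfield's inequality for multiparameter martingales}, arXiv:2506.02974.

\bibitem[Ri74]{Ri74} R.~E.~Rietz, \emph{A proof of the Grothendieck inequality}, Israel J. Math. \textbf{19} (1974), 271--276.

\bibitem[Sc95]{Sc95} M.~Schweizer, \emph{Variance-optimal hedging in discrete time}, Math. Oper. Res. \textbf{20} (1995), 1--32.

\bibitem[WZ76]{WZ76} E.~Wong and M.~Zakai, \emph{Weak martingales and stochastic integrals in the plane}, Ann. Probab. \textbf{4} (1976), 570--586.

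\end{thebibliography}

\end{document}
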